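\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\pd}{\partial}
\newcommand{\minus}{\setminus}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

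\begin{document}

\title{Eigenfunctions with simultaneously prescribed nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which hypersurfaces $\Si_1,\dots,\Si_l$ in general position in a closed manifold of dimension $n\geq3$ are the nodal sets of the first $l$ nontrivial eigenfunctions of some Riemannian metric. There are exactly two obstructions: an intersection condition of Sturm type, and a bound on the inertia of a finite matrix that refines Courant's theorem. In particular, connected separating hypersurfaces in general position can be realized if and only if they intersect pairwise. If each nodal set is only prescribed up to isotopy, Courant's bound is the sole restriction.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. We denote by $0=\la_0<\la_1\leq\la_2\leq\cdots$ its eigenvalues and by $u_0,u_1,\dots$ an orthonormal basis of eigenfunctions,
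\[
\De u_k=-\la_ku_k\,.
\]
When there are multiple eigenvalues, any such basis may be used. This paper is about an inverse problem at the bottom of the spectrum: which hypersurfaces $\Si_1,\dots,\Si_l$ of $M$ are the nodal sets $u_1^{-1}(0),\dots,u_l^{-1}(0)$ of a suitable metric?

Much is known for a single eigenfunction. Enciso and Peralta-Salas~\cite{EP} proved that, if $n\geq3$, every connected separating hypersurface is the nodal set of $u_1$ for some metric. With Steinerberger~\cite{EPS}, they showed that the conformal class and the volume can be fixed if one allows a $C^0$-small deformation of the hypersurface. Results on surfaces are due to Komendarczyk~\cite{Komen}, Lisi~\cite{Lisi} and Krauz~\cite{Krauz}. Recently, Agrachev, Da Ponte, Lerario and Testa~\cite{ADLT} showed that any small deformation of one generic eigenfunction is produced by a small change of the metric.

Less is known about several eigenfunctions of the same metric. In~\cite{EP} one finds metrics for which the nodal set of $u_k$ consists of $k$ parallel copies of one hypersurface for all $k\leq l$. That paper also considers pairwise disjoint hypersurfaces as components of different nodal sets, with no control of the other components. In~\cite{EHP}, one component of the common zero set of several first eigenfunctions is prescribed. The entire nodal sets cannot be chosen freely, because they constrain one another. Our main theorem finds all these constraints.

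To state it we need some terminology. Throughout, $n\geq3$ and all objects are smooth. Hypersurfaces are nonempty, closed and embedded, but they need not be connected. A hypersurface is {\em dividing}\/ if it is the zero set of a function that has $0$ as a regular value. For a connected hypersurface this means that it separates $M$. By Hopf's lemma, if the nodal set of an eigenfunction is a hypersurface, then the gradient does not vanish on it, so it is dividing.

We therefore consider dividing hypersurfaces $\Si_k=f_k^{-1}(0)$, $1\leq k\leq l$. We say that they, or the functions $f_k$, are {\em in general position}\/ if at each point the differentials of those $f_k$ that vanish there are linearly independent. This is an open and dense condition. Let $\cS_k$ be the set of components of $\Si_k$, and let $\cD_k$ be the set of components of $M\minus\Si_k$, which we call the {\em domains}\/ of $\Si_k$. Each $S\in\cS_k$ borders two domains $S^\pm\in\cD_k$, with $\pm f_k>0$ in $S^\pm$. Put $\cD_0:=\{M\}$ and let $\cD$ be the disjoint union of $\cD_0,\dots,\cD_l$. A {\em flux form}\/ is a quadratic form on $\RR^\cD$ of the type
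\begin{equation}\label{flux}
B(\xi)=\sum_{0\leq j<k\leq l}\;\sum_{S\in\cS_k}\;\sum_{D\in\cD_j}b(S,D)\,\xi_D\,(\xi_{S^+}+\xi_{S^-})\,,
\end{equation}
where the weights $b(S,D)$ are nonnegative and vanish when $S\cap D=\emptyset$.

\begin{theorem}\label{T.main}
Let $\Si_1,\dots,\Si_l$ be dividing hypersurfaces of $M$ in general position. There is a Riemannian metric on $M$ with $u_k^{-1}(0)=\Si_k$ for all $1\leq k\leq l$ if and only if the following two conditions hold:
\begin{itemize}
\item[(S)] $\Si_k$ meets every domain of $\Si_j$ whenever $j<k$.
\item[(C)] Some flux form has at most $l+1$ nonnegative eigenvalues.
\end{itemize}
In this case, the metric can be chosen so that $\la_1,\dots,\la_l$ are simple.
\end{theorem}

The necessity of (S) is the classical Sturm comparison argument. Condition (C) implies Courant's nodal domain theorem, in the way that Cvetkovi\'c's inertia bound~\cite{Cv} controls the independent sets of a graph, and it is strictly stronger (Proposition~\ref{P.pentagon}). Both conditions depend only on which components border or meet which domains, so by the Tarski--Seidenberg theorem they can be decided in finitely many steps.

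For $l=1$ the conditions say that $\Si_1$ has two domains, which gives the main theorem of~\cite{EP}. (A two-sided hypersurface that does not separate is handled by adding a parallel copy.) For connected hypersurfaces the criterion remains simple for every $l$:

\begin{theorem}\label{T.connected}
Let $\Si_1,\dots,\Si_l$ be connected separating hypersurfaces in general position. There is a metric with $u_k^{-1}(0)=\Si_k$ for all $1\leq k\leq l$ if and only if $\Si_j\cap\Si_k\neq\emptyset$ for all $j,k$.
\end{theorem}

If the hypersurfaces may be moved independently of each other, nothing but Courant's bound survives:

\begin{theorem}\label{T.isotopy}
Let $\Si_1,\dots,\Si_l$ be any dividing hypersurfaces. There is a metric such that $u_k^{-1}(0)$ is ambient isotopic to $\Si_k$ for each $1\leq k\leq l$ if and only if each $\Si_k$ has at most $k+1$ domains.
\end{theorem}

Theorem~\ref{T.main} also holds for Dirichlet eigenfunctions (Proposition~\ref{P.Dirichlet}). It cannot be combined with Colin de Verdi\`ere's prescription of the first $l$ eigenvalues~\cite{Colin2}, since some nodal configurations force a bound on $\la_3/\la_2$ (Proposition~\ref{P.ratio}). Without general position, (S) and (C) are still necessary when the eigenvalues are simple, and they are sufficient up to an arbitrarily small perturbation (Proposition~\ref{P.arbitrary}). We do not know whether this perturbation can be avoided.

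\section{Proof of the main theorem}\label{S.main}

Necessity is proved in Step~1. For sufficiency, we first construct a finite network whose first eigenvectors have the required signs (Steps~2 and~3). We then build this network inside $M$ and control the zero sets (Steps~4--7). The idea of modeling the low spectrum of a manifold on a weighted graph, and that of suppressing a region by a small conformal factor, are due to Colin de Verdi\`ere~\cite{Colin1,Colin2}; the latter is also the basis of~\cite{EP}. Highly conducting channels are a familiar device in homogenization, see e.g.~\cite{CS}.

We write $N(B)$ for the number of nonnegative eigenvalues of a quadratic form $B$, counted with multiplicity. It is the largest dimension of a subspace where $B\geq0$, and the smallest codimension of a subspace where $B$ is negative definite.

\subsubsection*{Step 1: The conditions are necessary}

Suppose that $u_k^{-1}(0)=\Si_k$ for $1\leq k\leq l$. If $1\leq j<k$ and $D\in\cD_j$ does not meet $\Si_k$, Green's formula gives
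\begin{equation}\label{sturm}
\int_{\pd D}|\nabla u_j|\,|u_k|=(\la_j-\la_k)\int_D|u_j|\,|u_k|\,.
\end{equation}
The left side is positive by general position, and the right side is not. This proves~(S).

To prove (C), consider the flux form with weights
\[
b(S,D):=\int_{S\cap D}|\nabla u_k|\,|u_j|\,,\qquad S\in\cS_k\,,\quad D\in\cD_j\,,\quad j<k\,.
\]
Given $\xi\in\RR^\cD$, let $\vp_k$ be the Lipschitz function equal to $\xi_D|u_k|$ on each $D\in\cD_k$. Put $\Phi_k:=\vp_0+\dots+\vp_k$ and $\Phi_{-1}:=0$. Integrating by parts in each domain of $\Si_k$, we get for $j\leq k$
\[
\int_M\langle\nabla\vp_k,\nabla\vp_j\rangle=\la_k\int_M\vp_k\vp_j-\sum_{S\in\cS_k}(\xi_{S^+}+\xi_{S^-})\int_S|\nabla u_k|\,\vp_j\,.
\]
The last sum vanishes if $j=k$. Hence, in terms of $L^2$ norms,
\[
\|\nabla\Phi_l\|^2=\sum_{k=0}^l\la_k\big(\|\Phi_k\|^2-\|\Phi_{k-1}\|^2\big)-2B(\xi)\,,
\]
and a summation by parts yields
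\begin{equation}\label{identity}
-2B(\xi)=\|\nabla\Phi_l\|^2-\la_l\|\Phi_l\|^2+\sum_{k=0}^{l-1}(\la_{k+1}-\la_k)\|\Phi_k\|^2\,.
\end{equation}

The vectors $\xi$ for which $\Phi_l$ is orthogonal to $u_0,\dots,u_l$ form a subspace of codimension at most $l+1$. Suppose that $B(\xi)\geq0$ for such a vector. By~\eqref{identity}, $\Phi_l$ belongs to the eigenspace of $\la_l$, so it is smooth. Each $S\in\cS_k$ contains a point lying on no other $\Si_j$, and $\vp_k$ must be smooth there. This forces $\xi_{S^+}=-\xi_{S^-}$. As $M$ is connected, each $\vp_k$ is then a multiple of $u_k$, and orthogonality gives $\xi=0$. Thus $N(B)\leq l+1$.

\subsubsection*{Step 2: A matrix indexed by the chambers}

In the rest of this section we assume (S) and fix a flux form with $N(B)\leq l+1$. Let $B_k$ be its restriction to the vectors supported in $\cD_0\cup\dots\cup\cD_k$. The variables of $\cD_k$ enter $B_k$ only through the sums $\xi_{S^+}+\xi_{S^-}$, so the vector of signs of $f_k$ on $\cD_k$ lies in the kernel of $B_k$. Hence $N(B_k)\geq N(B_{k-1})+1$, and therefore
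\begin{equation}\label{NBk}
N(B_k)\leq k+1\qquad\text{for }0\leq k\leq l\,.
\end{equation}

The components of $M\minus(\Si_1\cup\dots\cup\Si_l)$ will be called {\em chambers}. They form a finite set $\cC$. Let $s_k(C)$ be the sign of $f_k$ on $C$, with $s_0:=1$. Two distinct chambers are {\em neighbors across}\/ $\Si_k$ if they share a boundary point that lies on $\Si_k$ and on no other $\Si_j$.

Our network has vertex set $V:=\{0,\dots,l\}\times\cC$. We call $V_j:=\{j\}\times\cC$ the $j^{\mathrm{th}}$ {\em sheet}\/ and write $z_j\in\RR^\cC$ for the restriction of a vector $z$ to it. We regard $s_k$ as a function on $V$ too, and multiply vectors pointwise. An {\em edge}\/ is any pair of distinct vertices whose chambers are equal or neighbors. In Steps~2 and~3 we prove the following discrete result.

\begin{proposition}\label{P.network}
For every $\eta>0$ there are masses $m_v>0$ and conductances $c_e\geq0$ such that the first $l+1$ eigenvalues of
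\[
\cE(a):=\sum_{\text{edges }e=\{v,v'\}}c_e\,(a_v-a_{v'})^2
\]
with respect to $\sum_v m_va_v^2$ are simple, and have eigenvectors $a^0,\dots,a^l$ satisfying
\[
s_ka^k>0\quad\text{on }V\,,\qquad|a^k-s_k|<\eta\quad\text{on }V_0\,.
\]
\end{proposition}

Let $\Ga_j$ be the graph on $\cC$ that joins neighbors across $\Si_k$ for all $k\neq j$. Denote its Laplacian by $(L_jz)(C):=\sum_{C'\sim C}(z(C)-z(C'))$. By general position, a generic path in a domain of $\Si_j$ crosses the other hypersurfaces one at a time. So the components of $\Ga_j$ correspond to the elements of $\cD_j$, and we can identify $\ker L_j$ with $\RR^{\cD_j}$. In particular $L_js_j=0$.

We claim that for $0\leq j<k\leq l$ there is $\zeta^k_j\in\RR^\cC$ with
\begin{equation}\label{zeta}
s_k\zeta_j^k>0\,,\qquad|\zeta^k_j-s_k|<\eta\,,\qquad s_k\,L_j\zeta^k_j>0\,.
\end{equation}
By (S), each component of $\Ga_j$ contains a chamber that has a neighbor across $\Si_k$. Let $d(C)$ be the distance in $\Ga_j$ to the set of such chambers, and put $\zeta^k_j:=s_k(1-q^{d+1})$ with $0<q<1$. If $d(C)\geq1$, all the neighbors of $C$ have the same sign $s_k$ as $C$, and $s_kL_j\zeta_j^k\geq q^d-|\cC|q^{d+1}$ at $C$. If $d(C)=0$, this quantity is at least $2-2q-|\cC|q$. Thus~\eqref{zeta} holds for small $q$.

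For each $S\in\cS_k$ and $D\in\cD_j$ with $b(S,D)>0$, pick a point of $S\cap D$ lying on no other hypersurface. Let $C^\pm\subset D\cap S^\pm$ be the two chambers at this point. Denoting by $\mathbf e_C$ the standard basis of $\RR^\cC$, define
\[
P_{jk}:=\sum_{S\in\cS_k}\sum_{D\in\cD_j}b(S,D)\,\mathbf e_{C^+}(\mathbf e_{C^+}+\mathbf e_{C^-})^T\,,\qquad j<k\,.
\]
These matrices have nonnegative entries, and
\begin{equation}\label{P}
P_{jk}s_k=0\,,\qquad\sum_{j<k}\xi_j^TP_{jk}\xi_k=B(\xi)\quad\text{for }\xi\in\bigoplus_j\ker L_j=\RR^\cD\,.
\end{equation}

We now define a symmetric matrix $A$ on $\RR^V$, depending on a large parameter $\ka$. Its blocks are denoted by $A_{jk}$, and $A^{(k)}$ is its principal submatrix on $V_0\cup\dots\cup V_k$. Start with $A^{(0)}:=\ka L_0$. Given $A^{(k-1)}$, put $\zeta^k:=(\zeta^k_0,\dots,\zeta^k_{k-1})$ and
\begin{align*}
A_{jk}&:=-P_{jk}-\ka^{-2}\diag\big(s_k\,(A^{(k-1)}\zeta^k)_j\big)\,,\qquad A_{kj}:=A_{jk}^T\qquad(j<k)\,,\\
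A_{kk}&:=\ka L_k-\ka^{-2}\diag\Big(s_k\sum_{j<k}A_{kj}\zeta^k_j\Big)\,.
\end{align*}
Since $P_{jk}s_k=L_ks_k=0$, these definitions give
\[
A^{(k)}z^k=0\,,\qquad\text{where }z^0:=s_0\,,\quad z^k:=(\ka^{-2}\zeta^k,s_k)\,.
\]
Notice that $s_kz^k>0$. By induction on $k$, as $\ka\to\infty$,
\begin{equation}\label{asymp}
A_{kk}=\ka L_k+O(\ka^{-2})\,,\qquad A_{jk}=-P_{jk}-\diag\big(\ka^{-1}s_kL_j\zeta^k_j+O(\ka^{-2})\big)\,.
\end{equation}
By~\eqref{zeta}, for large $\ka$ the off-diagonal entries of $A$ are nonpositive, and they vanish unless the two vertices form an edge. Moreover, for $j<i$ the matrix $-A_{ij}$ has positive diagonal, and its other nonzero entries join neighbors across $\Si_i$. Such neighbors have the same sign $s_k$ if $k\neq i$. Therefore
\begin{equation}\label{later}
-s_k\sum_{j\leq k}A_{ij}z^k_j>0\qquad\text{for }k<i\leq l\,.
\end{equation}

We claim that, for large $\ka$, {\em $A^{(k)}$ has exactly $k$ negative eigenvalues and its kernel is spanned by $z^k$.} By~\eqref{NBk}, $B_k$ is negative definite on a subspace $Y$ of codimension at most $k+1$ in $\bigoplus_{j\leq k}\ker L_j$. If $z\in Y$ and $z'$ is orthogonal to $\bigoplus_{j\leq k}\ker L_j$, then~\eqref{P} and~\eqref{asymp} give
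\[
(z+z')^TA^{(k)}(z+z')\geq(c-c'\ka^{-1})|z|^2+(c\ka-c')|z'|^2-c'|z||z'|
\]
with $c,c'>0$ independent of $\ka$. So for large $\ka$, which we now fix, $A^{(k)}$ has at most $k+1$ nonpositive eigenvalues.

It remains to find $k$ negative ones. Suppose by induction that $A^{(k-1)}$ is negative definite on a space $Y'$ of dimension $k-1$, and extend vectors by zero to $V_k$. With respect to the form $A^{(k)}$, the vector $z^{k-1}$ is orthogonal to itself and to $Y'$. By~\eqref{later}, there is some $z$ with $z^TA^{(k)}z^{k-1}\neq0$. Subtracting an element of $Y'$, we can assume that $z$ is $A^{(k)}$-orthogonal to $Y'$. For a suitable $r\in\RR$, the form is then negative definite on the span of $Y'$ and $z+rz^{k-1}$. The claim follows.

\subsubsection*{Step 3: Choice of the masses}

Let $\Pi_k$ be the coordinate projection onto the sheet $V_k$. For $(\si,\theta)$ near $(0,0)$, the $(k+1)^{\mathrm{th}}$ eigenvalue of
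\begin{equation}\label{pencil}
A^{(k)}-\si I+\theta\,\Pi_k
\end{equation}
is simple. It vanishes at the origin, where its partial derivatives are $-1$ and $|\Pi_kz^k|^2/|z^k|^2>0$. Hence, for small $\si>0$, it crosses zero transversally at some $\theta=\theta_k>0$, with a null vector $\tilde z^k$ that tends to $z^k$ as $\si\to0$. We fix $\si$ so small that each $\tilde z^k$ satisfies $s_k\tilde z^k>0$ and~\eqref{later}, and that $Q:=A-\si I$ has exactly $l+1$ negative eigenvalues.

Let $W$ be the diagonal matrix equal to $\rho^j$ on $V_j$, with $\rho$ large. Fix $k$ and write vectors as $(z,z')$, where $z$ lives on the sheets $j\leq k$ and $z'$ on the remaining ones, if any. For $\theta$ near $\theta_k$,
\[
Q+\theta\rho^{-k}W=\begin{pmatrix}A^{(k)}-\si I+\theta\,\Pi_k+O(\rho^{-1})&J^T\\ J&Q'+\theta\rho^{-k}W'\end{pmatrix},
\]
where $J$ and $Q'$ do not depend on $\rho$, and $\rho^{-k}W'\geq\rho I$. The inverse of the lower right block is $O(\rho^{-1})$, so its Schur complement differs from~\eqref{pencil} by $O(\rho^{-1})$. By the intermediate value theorem, there are $\theta_k(\rho)\to\theta_k$ at which the Schur complement has a null vector $z\to\tilde z^k$. This extends to a null vector $\hat z^k:=(z,z')$ of the whole matrix, with $z'=O(\rho^{-1})$ and
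\[
\theta_k(\rho)\,\rho^{-k}W'z'=-Jz-Q'z'\longrightarrow-J\tilde z^k\,.
\]
By~\eqref{later}, $s_k\hat z^k>0$ on all of $V$ when $\rho$ is large.

Thus $\hat z^k$ is an eigenvector of $Q$ with respect to $W$, with eigenvalue $\al_k:=-\theta_k(\rho)\rho^{-k}$. For large $\rho$ we have $\al_0<\dots<\al_l<0$. By Sylvester's law of inertia there are exactly $l+1$ negative eigenvalues, so these are the first $l+1$ eigenvalues and they are simple.

Finally we conjugate by the positive vector $\hat z^0$. Put $c_{\{v,v'\}}:=-Q_{vv'}\hat z^0_v\hat z^0_{v'}$ and $m_v:=W_{vv}(\hat z^0_v)^2$. As $(Q-\al_0W)\hat z^0=0$, we have
\[
\cE(a)=(\hat z^0a)^T(Q-\al_0W)(\hat z^0a)\,.
\]
So the first eigenvalues of $\cE$ are $\al_k-\al_0$, with eigenvectors $a^0:=1$ and $a^k:=\ka^2\hat z^k/\hat z^0$ for $k\geq1$. On $V_0$, the latter is as close as we like to $\zeta^k_0$ if $\si$ is small and $\rho$ is large. This proves Proposition~\ref{P.network}.

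\subsubsection*{Step 4: Harmonic functions near the hypersurfaces}

An edge is {\em internal}\/ if its vertices have the same chamber, and {\em crossing}\/ otherwise. We assign to the edges pairwise disjoint coordinate cylinders
\[
Z_e=\{(x,y)\in\RR\times\RR^{n-1}:|x|\leq1\,,\ |y|\leq5\}\subset M\,.
\]
For an internal edge, $Z_e$ lies in its chamber. If the chambers of $e$ are neighbors across $\Si_k$, we require that $x=f_k$, that $Z_e$ meet no other $\Si_j$, and that its two halves lie in these two chambers. This is possible after multiplying the $f_k$ by a large constant. We write $Z(r)$ for the union of the sets $Z_e\cap\{|y|\leq r\}$ over the crossing edges.

Fix a metric $h$ that is Euclidean in each $Z_e$ and such that, at each point, the differentials of those $f_k$ that vanish there are orthonormal. It is obtained with a partition of unity, since these conditions can be met locally and are convex in the dual metric. For small $\de>0$ put
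\[
T_\de:=\Big\{\min_k|f_k|<\de\Big\}\,,\qquad K_C:=C\minus T_\de\,.
\]
Then $T_\de\cap Z_e$ is given by $|x|<\de$ for a crossing edge and is empty for an internal one. By general position, $K_C$ is a compact manifold with corners. Its interior is connected, because the flow of a vector field pointing into $C$ along all its faces pushes $C$ into it.

We will use the standard boundary estimate~\cite[Theorem 8.27]{GT}. It says that, at a boundary point with an exterior cone, the modulus of continuity of a bounded $H^1$ solution of a uniformly elliptic equation in divergence form is controlled by its supremum, the ellipticity, the cone and the local oscillation of its boundary values.

\begin{lemma}\label{L.corner}
There is $\eta\in(0,\frac16)$ with the following property. Let $\de<\eta$, and let $U_1,\dots,U_l\in C^0(M)\cap H^1(M)$ be $h$-harmonic in $T_\de\minus Z(3)$, with
\[
|U_k|\leq2\quad\text{in }T_\de\minus Z(3)\,,\qquad|U_k-\sign f_k|\leq\eta\quad\text{on }\pd T_\de\minus Z(3)\,.
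\]
Then for each $\tau\in[0,1]$ the functions
\begin{equation}\label{homotopy}
F_k^\tau:=(1-\tau)\,f_k/\de+\tau\,U_k\,,\qquad1\leq k\leq l\,,
\end{equation}
are in general position in $T_\de\minus Z(4)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $U_k^i$ with $\eta_i,\de_i\to0$. Passing to a subsequence, there are $\tau_i\to\tau$, points $p_i\in T_{\de_i}\minus Z(4)$ converging to some $p\notin Z(3)$, and a nonempty set $I$ such that the functions $F^{\tau_i}_k$, $k\in I$, vanish at $p_i$ and have dependent differentials there. We can also assume that $f_k(p_i)/\de_i$ has a finite limit for $k$ in a nonempty set $I'$, and tends to $+\infty$ or $-\infty$ for the other $k$.

Take coordinates near $p$ that are orthonormal at $p$ and include $f_k$ for $k\in I'$. Dilate them by $1/\de_i$, after centering the remaining ones at $p_i$. In the new coordinates $X$ we have $X_k=f_k/\de_i$ for $k\in I'$, the points $p_i$ converge to some $X^*$, and $\de_i^{-2}h$ converges smoothly to the Euclidean metric on bounded sets. On each bounded set, $T_{\de_i}$ eventually coincides with
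\[
\Om:=\Big\{X\in\RR^n:\min_{k\in I'}|X_k|<1\Big\}\,.
\]
By the interior and boundary estimates, a subsequence of $U^i_k$ converges to a bounded harmonic function $U_k^\infty$, in $C^1_{\mathrm{loc}}(\Om)$ and locally uniformly in $\overline\Om$. Its boundary values are $\sign X_k$ if $k\in I'$, and the constant $\lim_i\sign f_k(p_i)$ otherwise.

The maximum principle holds for bounded harmonic functions in any open subset of $\Om$. Indeed, every point is within a fixed distance of a unit ball disjoint from $\Om$. By the mean value inequality, a bounded subharmonic function $\phi\geq0$ that vanishes outside $\Om$ satisfies $\sup\phi\leq(1-c)\sup\phi$ with $c>0$, so it is zero.

Hence $U_k^\infty$ is constant for $k\notin I'$. For such $k$ and large $i$, the numbers $U_k^i(p_i)$ and $f_k(p_i)$ have the same sign, so $I\subset I'$. For $k\in I'$, the function $U_k^\infty$ is odd in $X_k$ by uniqueness, and is therefore positive where $X_k>0$. By Hopf's lemma, $\pd U_k^\infty/\pd X_k>0$ on $\{X_k=0\}$. So $(1-\tau)X_k+\tau U_k^\infty$ vanishes in $\overline\Om$ only on this hyperplane, where its differential is a positive multiple of $dX_k$. It follows that $X^*_k=0$ for $k\in I$, and in particular $X^*\in\Om$. The $C^1$ convergence now shows that the differentials at $p_i$ are independent for large $i$, a contradiction.
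\end{proof}

\subsubsection*{Step 5: Embedding the network in the manifold}

The constant $\eta$ of Lemma~\ref{L.corner} does not depend on any masses or conductances, so we can apply Proposition~\ref{P.network} with it. For some $\La>1$, the eigenvectors satisfy
\begin{equation}\label{good}
\La^{-1}<s_ka^k<\La\quad\text{on }V\,,\qquad|a^k-s_k|<\eta\quad\text{on }V_0\,.
\end{equation}
Fix a small $\de<\eta$ with $C_n\La\de^2\leq\eta$, where $C_n$ is the dimensional constant in~\eqref{shell} below. In each $Z_e$ we define a {\em channel}\/ $\{|x|<\de,\ |y|<1\}$ and two {\em plates}
\[
R^\pm:=\{\de\leq\pm x\leq2\de\,,\ |y|\leq1\}\,.
\]
We assign one plate to each vertex of $e$, so that the plates of $(j,C)$ lie in $K_C$.

We will need a barrier near the rim $\{x=\de,\ |y|=1\}$ of a plate. In the Lipschitz domain
\[
\Om_0:=\{0<x<3\de\,,\ \tfrac12<|y|<2\}\minus R^+\,,
\]
let $\omega$ be a Euclidean harmonic function with continuous boundary values in $[0,1]$, equal to $0$ on the rim and to $1$ on $\pd\Om_0\minus R^+$. Choose $\ga\in(0,1)$ so that
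\begin{equation}\label{gap}
\omega<(1+\La^2)^{-1}\quad\text{on }\{x=\de\,,\ 1\leq|y|\leq1+\ga\}\,.
\end{equation}

Next we choose pairwise disjoint compact sets $E_v$, $v\in V$, with these properties:
\begin{enumerate}
\item For $v=(j,C)$, the set $E_v$ is contained in $K_C$. It is the closure of a connected open set $O_v$, which is a finite union of Lipschitz domains.
\item $E_v$ contains the plates of $v$ and meets no channel.
\item $E_{(0,C)}$ contains all of $\pd K_C$, except possibly for the disks $\{|x|=\de,\ |y|<1+\ga\}$ of the crossing edges.
\end{enumerate}
To construct them, note that the interior of $K_C$ remains connected after removing the plates and the closed channels. Since $n\geq3$, we can join the outer faces $\{|x|=2\de\}$ of the plates of each vertex by arcs in this set, with disjoint arcs for different vertices. The compact part of $\pd K_C$ specified in~(3) is disjoint from the plates, closed channels and arcs. Cover it by finitely many small coordinate cubes that avoid them as well, and intersect these cubes with $K_C$. Join the interior of each resulting piece to a plate of $(0,C)$ by one more arc, avoiding the arcs of the other vertices. Finally, thicken each arc with finitely many small balls. We put $E:=\bigcup_vE_v$.

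Take a smooth $\chi(y)\geq0$ supported in $|y|<\frac12$ with $\int\chi\,dy=2\de$. Take also a smooth $\tilde\chi(x)\geq0$ supported in $|x|<2\de$ and equal to $1$ for $|x|\leq\de$. For $t>0$ define
\[
w_t:=1+t\,c_e\,\tilde\chi(x)\chi(y)\quad\text{in }Z_e\,,\qquad w_t:=1\quad\text{elsewhere}\,.
\]
Given $a\in\RR^V$, let $H_ta$ be the minimizer of $\int_Mw_t|d\vp|_h^2\,dV_h$ among the functions $\vp\in H^1(M)$ equal to $a_v$ on each $O_v$. Let $\cE_t(a)$ be the minimum. Then $\Div_h(w_t\nabla H_ta)=0$ in $M\minus E$ and $|H_ta|\leq\max|a|$. By~(1) and the boundary estimate, $H_ta$ is continuous on $M$.

By the Cauchy--Schwarz inequality in $x$, any competitor $\vp$ satisfies
\[
\int_{|x|<\de}\chi(y)\,|d\vp|^2\,dx\,dy\geq(a_v-a_{v'})^2
\]
in the channel of $e=\{v,v'\}$. Equality holds for a Lipschitz competitor that is an affine function of $x$ on each set $\{|x|\leq\de,\ |y|\leq\frac12\}$, and such a competitor exists by~(2). Therefore
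\[
t\,\cE(a)\leq\cE_t(a)\leq t\,\cE(a)+c\,|a|^2
\]
with $c$ independent of $t$. So $\cE_t/t\to\cE$. We fix $t$ so large that the eigenvalues $\mu_k$ of $\cE_t$ with respect to the masses $m_v$ satisfy $\mu_0<\dots<\mu_l<\mu_{l+1}$, and that suitable eigenvectors satisfy~\eqref{good}. From now on $a^k$ denotes these eigenvectors of $\cE_t$, and
\[
U_k:=H_ta^k\,,\qquad1\leq k\leq l\,.
\]

\subsubsection*{Step 6: The zero sets of the functions $U_k$}

We first show that
\begin{equation}\label{signs}
f_kU_k>0\quad\text{in }M\minus T_\de\,.
\end{equation}
Fix a chamber $C$ and put $s:=s_k(C)$. We have $sU_k>\La^{-1}$ on $E\cap K_C$. By (2) and~(3), $\pd K_C\minus E$ is contained in the annuli $\{|x|=\de,\ 1\leq|y|\leq1+\ga\}$ of the crossing edges. Consider one of them, say with $x=\de$. The function $sU_k+(\La+\La^{-1})\,\omega$ is harmonic in $\Om_0\minus E$ and is at least $\La^{-1}$ on the boundary of this set, hence also inside. By~\eqref{gap}, $sU_k>0$ on the annulus. Thus $sU_k>0$ on $\pd K_C$, and the maximum principle in $K_C\minus E$ gives~\eqref{signs}.

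We claim that {\em the functions $F^\tau_1,\dots,F^\tau_l$ defined by~\eqref{homotopy} are in general position on $M$ for every $\tau\in[0,1]$.} By~\eqref{signs}, they have no zeros outside $T_\de$.

Let $e$ be an edge that crosses $\Si_k$, and work in $Z_e$. In the shell $\{|x|<\de,\ 2<|y|<5\}$, each $U_j$ is harmonic. By~(3), it is constant on each of the faces $x=\pm\de$, where it takes values of $a^j$ on $V_0$. Let $\ell_j(x)$ be the affine function with these two values. If $3\leq|y_0|\leq4$, the maximum principle in $\{|x|\leq\de,\ |y-y_0|\leq1\}$ gives
\[
|U_j-\ell_j|\leq2\La\big(|y-y_0|^2+(n-1)(\de^2-x^2)\big)\,,
\]
because the right side is harmonic. Odd reflection across the faces and the gradient estimate in balls of radius $\de$ then yield
\begin{equation}\label{shell}
|U_j-\ell_j|+\de\,|\nabla(U_j-\ell_j)|\leq C_n\La\de^2\leq\eta\qquad\text{for }|x|\leq\de\,,\ 3\leq|y|\leq4\,.
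\end{equation}
By~\eqref{good}, in this region we get
\begin{equation}\label{lateral}
|U_j-\sign f_j|\leq2\eta\quad(j\neq k)\,,\qquad|U_k-x/\de|\leq2\eta\,,\qquad|\de\,\pd_xU_k-1|\leq2\eta\,.
\end{equation}
This holds for every crossing edge, so the maximum principle gives $|U_j|\leq2$ in $T_\de\minus Z(3)$ for all $j$. Lemma~\ref{L.corner} now proves the claim outside $Z(4)$.

It remains to consider the cylinder $\{|x|\leq\de,\ |y|\leq4\}$ of an edge that crosses $\Si_k$. For $j\neq k$, the function $U_j$ has the sign of $f_j$ on its boundary by~\eqref{signs} and~\eqref{lateral}, and hence inside. So only $F:=F^\tau_k$ can vanish there. Since $w_t$ does not depend on $x$ in the cylinder,
\[
\pd_x^2F+\mathcal LF=0\,,\qquad\mathcal L:=w_t^{-1}\Div_y(w_t\nabla_y)\,.
\]
Put $\beta:=\pi/(2\de)$ and
\[
G:=\cos(\beta x)\,\pd_xF+\beta\sin(\beta x)\,F\,.
\]
Then $\pd_xG=\cos(\beta x)(\pd_x^2F+\beta^2F)$ and $\mathcal LG=-\cos(\beta x)\,\pd_x^3F-\beta\sin(\beta x)\,\pd_x^2F$. It follows that
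\[
\pd_x^2G+\mathcal LG+2\beta\tan(\beta x)\,\pd_xG-\beta^2G=0\qquad\text{for }|x|<\de\,.
\]
As $F$ is uniformly continuous, the interior gradient estimate shows that $(\de-|x|)|\nabla F|\to0$ uniformly as $|x|\to\de$. By~\eqref{signs}, $G$ thus extends continuously to the faces $x=\pm\de$ with the value $\beta|F|>0$. On the side $|y|=4$, the bounds~\eqref{lateral} give
\[
\de\,G\geq\cos(\beta x)+\beta x\sin(\beta x)-(2+\pi)\eta\geq1-(2+\pi)\eta>0\,.
\]
The equation excludes a negative interior minimum, and the strong maximum principle then gives $G>0$ in the cylinder. In particular $\pd_xF>0$ wherever $F=0$, and the claim is proved.

\subsubsection*{Step 7: Definition of the metric and characterization of the nodal sets}

The metric $h_t:=w_t^{2/(n-2)}h$ has Dirichlet energy $\int w_t|d\vp|^2_h\,dV_h$. In this step all norms and integrals refer to $h_t$. Choose a smooth function $\psi\geq0$ such that
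\[
\{\psi>0\}=\bigcup_vO_v\,,\qquad\int_{O_v}\psi^{\frac n{n-2}}=m_v\,.
\]
For $\ep>0$, the smooth metric $g_\ep:=(\psi+\ep)^{2/(n-2)}h_t$ has Rayleigh quotient
\[
\ep\;\frac{\int(1+\psi/\ep)\,|d\vp|^2}{\int(\psi+\ep)^{\frac n{n-2}}\,\vp^2}\,.
\]
Let $\la_{k,\ep}$ and $u_{k,\ep}$ be its eigenvalues and normalized eigenfunctions. Using the functions $H_ta$ in the min-max principle, we get $\limsup_{\ep\to0}\la_{k,\ep}/\ep\leq\mu_k$ for $k\leq l+1$. Hence $\int(1+\psi/\ep)|du_{k,\ep}|^2$ is bounded, and by the Poincar\'e inequality $u_{k,\ep}$ is bounded in $H^1(M)$.

Along a subsequence of any sequence $\ep\to0$, these eigenfunctions converge weakly in $H^1$ and strongly in $L^2$ to functions $u_k^*$. Each $u_k^*$ equals a constant $\bar a^k_v$ on $O_v$. The vectors $\bar a^k$ are orthonormal for the masses $m_v$, and
\[
\cE_t(\bar a^k)\leq\int|du_k^*|^2\leq\liminf\la_{k,\ep}/\ep\leq\mu_k\,.
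\]
By induction on $k$, the vector $\bar a^k$ is an eigenvector for $\mu_k$ and all these inequalities are equalities. In particular $u_k^*=H_t\bar a^k$. We conclude that $\la_{k,\ep}/\ep\to\mu_k$ for $k\leq l+1$, so $\la_{1,\ep},\dots,\la_{l,\ep}$ are simple for small $\ep$. After multiplying the eigenfunctions by nonzero constants, $u_{k,\ep}\to U_k$ in $L^2(M)$ for $1\leq k\leq l$. In $M\minus E$ we have $\De_{h_t}u_{k,\ep}=-\ep^{2/(n-2)}\la_{k,\ep}u_{k,\ep}$, so the convergence is smooth on compact subsets of $T_\de$.

Choose $\de'<\de$ such that~\eqref{signs} still holds in $K:=M\minus T_{\de'}$. Let $\phi$ be the negative part of $(\sign f_k)\,u_{k,\ep}$ in $K$, extended by zero. For small $\ep$ it vanishes near $\pd K$, so it is Lipschitz. Testing the eigenvalue equation with $\phi$ gives $\|d\phi\|_{L^2}\leq c\|\phi\|_{L^2}$, with $c$ independent of $\ep$. By the H\"older and Sobolev inequalities,
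\[
\|\phi\|_{L^2}\leq c'\,|\{\phi>0\}|^{1/n}\,\|\phi\|_{L^2}\,.
\]
The measure of $\{\phi>0\}$ tends to zero by the $L^2$ convergence, so $\phi=0$ for small $\ep$. The strong maximum principle then gives $f_ku_{k,\ep}>0$ in $K$.

Consequently, the functions
\[
\tilde F^\tau_k:=(1-\tau)\,f_k/\de+\tau\,u_{k,\ep}
\]
have no zeros in $K$. On $\overline{T_{\de'}}$ they are $C^1$-close to $F^\tau_k$, uniformly in $\tau$. By Step~6, for a fixed small $\ep$ they are in general position for all $\tau\in[0,1]$.

We finish with the usual isotopy argument. By general position, the linear conditions
\[
\pd_\tau\tilde F^\tau_k+d\tilde F^\tau_k(Y_\tau)=0\quad\text{wherever }\tilde F_k^\tau=0\qquad(1\leq k\leq l)
\]
on a vector field $Y_\tau$ can be solved locally in $M\times[0,1]$, and hence globally with a partition of unity. The time-one flow $\Psi$ of $Y_\tau$ maps $\Si_k$ onto $u_{k,\ep}^{-1}(0)$ for every $k$. The metric $g:=\Psi^*g_\ep$ has eigenfunctions $u_{k,\ep}\circ\Psi$, whose nodal sets are exactly the $\Si_k$. This completes the proof of Theorem~\ref{T.main}.

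\section{Applications}

We now work out the criterion in some concrete situations, describe two restrictions that the nodal sets impose, and discuss two variants of the main theorem.

\subsection{Hypersurfaces that cross each other}

Theorems~\ref{T.connected} and~\ref{T.isotopy} follow from the next result, which decides condition (C) in two cases.

\begin{proposition}\label{P.cross}
Let $\Si_1,\dots,\Si_l$ be dividing hypersurfaces. Condition {\rm(C)} holds in each of the following cases:
\begin{enumerate}
\item Each $\Si_k$ has two domains, and {\rm(S)} holds.
\item Each $\Si_k$ has at most $k+1$ domains, and every component of $\Si_k$ meets every domain of $\Si_j$ for $j<k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, write $\xi_k^\pm$ for the variables of $\cD_k$ and $\xi_0^+:=\xi_M$. By (S),
\[
B(\xi):=\sum_{k=1}^l\xi_{k-1}^+(\xi_k^++\xi_k^-)
\]
is a flux form. Its $2l$ linear factors are independent, so exactly $l$ of its $2l+1$ eigenvalues are negative.

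In the second case all the weights are at our disposal. We construct forms $B_k$ with $N(B_k)\leq k+1$ inductively, starting from $B_0=0$. The condition $N(B_{k-1})\leq k$ is open, so we can assume that the weights of $B_{k-1}$ are positive. Its matrix is then nonnegative and couples $\xi_M$ to every other variable. By the Perron--Frobenius theorem, its largest eigenvalue has a positive eigenvector.

Let $r:=|\cD_k|-1\in[1,k]$, and let $Y$ be the span of orthonormal eigenvectors for the $r$ largest eigenvalues of $B_{k-1}$. As $Y$ contains a positive vector, it has a basis $\beta_1,\dots,\beta_r$ of positive vectors. Choose $S_1,\dots,S_r\in\cS_k$ forming a spanning tree of the connected graph with vertices $\cD_k$ and edges $\cS_k$. The linear forms $y_i:=\xi_{S_i^+}+\xi_{S_i^-}$ are independent. Set
\[
B_k:=B_{k-1}+\sum_{i=1}^ry_i\,\langle\beta_i,\xi\rangle\,.
\]
This is the direct sum of $B_{k-1}|_{Y^\perp}$, the zero form on a line, and a form on $Y\oplus\RR^r$. The last one is nondegenerate and vanishes on $\RR^r$, so its signature is $(r,r)$. Hence $N(B_k)\leq(k-r)+1+r=k+1$.
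\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.connected}]
Each $\Si_k$ has two domains. If the connected set $\Si_k$ meets both domains of $\Si_j$, then it meets $\Si_j$, and the converse holds by transversality. So (S) means that the hypersurfaces intersect pairwise, and it implies (C) by Proposition~\ref{P.cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.isotopy}]
Necessity is Courant's theorem. For the converse, recall that an ambient isotopy can carry any finite list of distinct points of $M$ to any other list of the same length. So we can move $\Si_2,\dots,\Si_l$ in turn until every component of $\Si_k$ meets every domain of $\Si_j$ for $j<k$. This property survives a small isotopy that puts the hypersurfaces in general position. Then (S) holds, and so does (C) by Proposition~\ref{P.cross}.
\end{proof}

\subsection{Restrictions beyond Courant's theorem}

A flux form vanishes on the vectors supported in a family of pairwise disjoint domains. Hence, by~\eqref{NBk}, condition (C) implies the following extension of Courant's bound:
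\begin{itemize}
\item[(C$'$)] For each $k$, at most $k+1$ domains in $\cD_1\cup\dots\cup\cD_k$ are pairwise disjoint.
\end{itemize}
One might hope to replace (C) by this simpler condition, but that is not possible.

\begin{proposition}\label{P.pentagon}
There are dividing hypersurfaces $\Si_1,\dots,\Si_{22}$ of $M$ in general position that satisfy {\rm(S)} and {\rm(C$'$)} but are not the nodal sets of $u_1,\dots,u_{22}$ for any metric.
\end{proposition}

\begin{proof}
In a chart, take eight disjoint necklaces, each made of five round balls labeled $18,\dots,22$. Cyclically consecutive balls overlap slightly, and the other pairs have disjoint closures. Take separating spheres $S_1,\dots,S_{22}$ that lie outside the balls and intersect pairwise. Pull thin fingers out of $S_k$ so that it meets every ball with label smaller than $k$ and avoids the closed balls with label $k$. Let $\Si_k$ be the union of $S_k$ and the boundaries of the balls with label $k$, if any. We can assume general position.

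The domains of $\Si_k$ are its balls and two large domains, so (S) holds. Large domains with different labels meet. A disjoint family thus contains at most two large domains and two balls from each necklace. It has at most $2$ members if $k\leq17$ and at most $18$ otherwise, which gives (C$'$).

The restriction of any flux form to the variables of the $40$ balls is a direct sum of eight forms $\sum_{i\bmod5}b_i\xi_i\xi_{i+1}$ with $b_i\geq0$. Each of them vanishes on a plane, so it has at most three negative eigenvalues. If all $b_i>0$, its determinant is a positive multiple of $b_1\cdots b_5$, so it has at most two. By continuity this remains true for $b_i\geq0$. Hence $N(B)\geq8\cdot3>23$, and (C) fails.
\end{proof}

The nodal sets also restrict the spectrum.

\begin{proposition}\label{P.ratio}
There are connected hypersurfaces $\Si_1,\dots,\Si_6$ of $M$ that are the nodal sets of $u_1,\dots,u_6$ for some metric, and such that $\la_3\leq25\la_2$ for every metric with these nodal sets.
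\end{proposition}

\begin{proof}
Let $\Si_1,\Si_2$ be two crossing round spheres in a chart. Their complement has four components $C_3,\dots,C_6$. For $3\leq k\leq6$, let $\Si_k$ be the boundary of a thin neighborhood of an arc that avoids $\overline{C_k}$ and visits the other three components. We can arrange that the six spheres intersect pairwise and are in general position, so Theorem~\ref{T.connected} applies.

For any metric with these nodal sets, $C_k$ lies in a nodal domain of $u_k$. Its first Dirichlet eigenvalue is therefore at least $\la_k\geq\la_3$. Let $\phi_1,\phi_2$ be the positive and negative parts of $u_1$, and $\phi_3,\phi_4$ those of $u_2$, all normalized in $L^2$. The function $\phi:=\min(\phi_1+\phi_2,\phi_3+\phi_4)$ vanishes on $\Si_1\cup\Si_2$ and satisfies $\|d\phi\|^2\leq4\la_2$, so $\|\phi\|^2\leq4\la_2/\la_3$. The four functions $(\phi_i-\phi)^+$ are positive on disjoint sets. They have norm at least $1-\|\phi\|$, and their differentials have norm at most $3\sqrt{\la_2}$. If $\la_3>4\la_2$, the min-max principle gives $\sqrt{\la_3}\,(1-2\sqrt{\la_2/\la_3})\leq3\sqrt{\la_2}$, which is the assertion.
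\end{proof}

\subsection{Arbitrary position and manifolds with boundary}

Conditions (S) and (C) make sense even if the hypersurfaces are tangent or share components.

\begin{proposition}\label{P.arbitrary}
Let $\Si_1,\dots,\Si_l$ be any dividing hypersurfaces. If they are the nodal sets of $u_1,\dots,u_l$ and $\la_1,\dots,\la_l$ are simple, then {\rm(S)} and {\rm(C)} hold. Conversely, if {\rm(S)} and {\rm(C)} hold, there are diffeomorphisms $\Psi_k$ arbitrarily $C^\infty$-close to the identity and a metric with $\la_k$ simple and $u_k^{-1}(0)=\Psi_k(\Si_k)$ for $1\leq k\leq l$.
\end{proposition}

\begin{proof}
The identities~\eqref{sturm} and~\eqref{identity} do not use general position. If the eigenvalues are simple, the right side of~\eqref{sturm} is negative, which proves (S). If moreover $\Phi_l$ is orthogonal to $u_0,\dots,u_l$ and $B(\xi)\geq0$, then~\eqref{identity} forces every $\Phi_k$ to vanish. So $\xi=0$, which proves (C).

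Conversely, a nonempty intersection $S\cap D$ persists under small isotopies because $D$ is open. Hence (S) and (C) are preserved when we perturb the hypersurfaces into general position, and Theorem~\ref{T.main} applies.
\end{proof}

Finally, let $M$ be compact and connected with nonempty boundary. We number its Dirichlet eigenfunctions $u_0,u_1,\dots$, so that $u_0$ is the ground state, and consider their nodal sets in the interior of $M$.

\begin{proposition}\label{P.Dirichlet}
Theorem~\ref{T.main} holds for the Dirichlet eigenfunctions of $M$ and closed dividing hypersurfaces in general position contained in its interior.
\end{proposition}

\begin{proof}
Step~1 is unchanged, since all the functions involved vanish on $\pd M$. Steps~2--4 are not affected by the boundary. In Steps~5--7 we replace $H^1(M)$ by $H^1_0(M)$, read $\pd K_C$ as $C\cap\pd T_\de$, and keep the sets $Z_e$ and $E_v$ in the interior of $M$. The Lipschitz competitor in Step~5 can be taken to vanish on $\pd M$, so we still have $\cE_t/t\to\cE$. By the strong maximum principle, \eqref{signs} holds away from $\pd M$. This is enough for Step~6, and for the measure of $\{\phi>0\}$ to tend to zero in Step~7. So the functions $\tilde F_k^\tau$ have no interior zeros outside $T_{\de'}$, and the vector field $Y_\tau$ can be chosen with compact support in $T_\de$.
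\end{proof}

\end{document}
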